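\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\nd{\noindent}
\def\bull{\hfill$\Box$\medskip}

\begin{document}

\title[Basins and the Morse complex]{Basins of attraction and the Morse complex of a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laudenbach's theorem that a Morse function on a compact
manifold with boundary, together with any adapted pseudo-gradient, defines a
complex computing the integral homology. The manifold is filtered according to
the limits of the orbits, and each step of the filtration is computed by one
excision, which is the same at interior and at boundary points. The proof uses
no deformation of the function, no cell decomposition and no gluing of orbits.
\end{abstract}
\maketitle

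\section{Introduction}

Let $M$ be a compact smooth $n$-manifold with boundary. Let $f:M\to\R$ be a
Morse function: $df$ does not vanish at any point of $\partial M$, and the
critical points of $f$ and of $f\vert\partial M$ are non-degenerate. A critical
point of $f\vert\partial M$ has type $N$ if $df$ is positive there on the inward
vectors, and type $D$ otherwise.

Morse inequalities in this setting go back to M. Morse and G. van Schaack
\cite{morse}; K. Chang and J. Liu \cite{chang} derived them from the Witten
Laplacian. D. Handron \cite{handron} built a complex on oriented manifolds with
corners from a projected gradient, which is discontinuous. F. Laudenbach
\cite{L} introduced smooth vector fields, the {\it adapted pseudo-gradients},
and proved Theorems A and B below. We keep his notation:
\begin{itemize}
\item $C_k$ consists of the interior critical points of index $k$;
\item $N_k$ consists of the points of type $N$ where $f\vert\partial M$ has index $k$;
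\item $D_k$ consists of the points of type $D$ where $f\vert\partial M$ has index $k-1$.
\end{itemize}
\medskip

\nd{\bf Theorem A.} {\it The free graded $\Z$-module $F^N_*$ with basis
$C_*\cup N_*$ carries a differential $\partial$ of degree $-1$ whose homology is
isomorphic to $H_*(M;\Z)$.

Moreover, adapted pseudo-gradients exist, and for each of them one may take
$\partial p=\sum_q m_{pq}\,q$, where $m_{pq}$ is the signed number of orbits
from $p\in C_k\cup N_k$ to $q\in C_{k-1}\cup N_{k-1}$.}\medskip

\nd{\bf Corollary A.} {\it The polynomial
$\sum_k\bigl(\vert C_k\cup N_k\vert-{\rm rank}\,H_k(M;\Z)\bigr)T^k$ is the
product of $1+T$ by a polynomial with non-negative coefficients.}\medskip

Write $\Z^{or}$ for the orientation system of $M$.\medskip

\nd{\bf Theorem B.} {\it The free graded $\Z$-module $F^D_*$ with basis
$C_*\cup D_*$ carries a differential $d$ of degree $+1$ whose cohomology is
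isomorphic to $H^*(M,\partial M;\Z^{or})$. One may take for $d$ the signed count
of orbits of any pseudo-gradient adapted to $-f$.}\medskip

\nd{\bf Corollary B.} {\it The conclusion of Corollary A also holds for
$$\sum_k\bigl(\vert C_k\cup D_k\vert-{\rm rank}\,H^k(M,\partial M;\Z^{or})\bigr)T^k.$$}

In both corollaries the non-negative coefficients are the ranks of the
differentials.

In \cite{L}, the identity $\partial\circ\partial=0$ rests on the description of
the closures of unstable manifolds given in \cite{L92}. The homology is then
found by deforming $f$ until no point of type $N$ is left, reordering the
critical values, and passing to a CW-complex. None of these steps is needed
here. We add the basins of attraction of the zeros one after the other. In a
small box around a new zero, the earlier basins fill exactly the complement of
the local stable manifold. So excision gives one generator, whether the stable
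manifold is a disk or a half-disk. The first assertion of Theorem A follows
without any transversality, and a computation of local degrees then identifies
the differential. Apart from elementary facts on flows and singular homology, we
use only the Morse lemma for the first assertion, the local stable manifold
theorem and Sard's theorem for the second, and Poincar\'e--Lefschetz duality for
Theorem B.

The ingredients have a long history. The partition by limits of orbits is due to
R. Thom \cite{thom}. Open unions of its strata were used by M. Atiyah and R. Bott
\cite{AB}, together with the Thom--Gysin sequence; see also \cite{KP}. That
method treats the strata as submanifolds, whereas the basins of an adapted field
may be tangent to $\partial M$ (compare the extra hypothesis in \cite[\S 3]{L21}).
The closest work obtains the Morse complex from a positively invariant
filtration: A. Floer \cite{floer} and D. Salamon \cite{salamon} use Conley's
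index pairs, while A. Abbondandolo and P. Majer \cite{AM}, and J. Weber
\cite{weber} for a semi-flow, use the forward images of suitably chosen
neighborhoods of the zeros. A remark of C. Viterbo in \cite[\S 2.4]{L} proposes
Conley's theory for the present problem, and states the required filtration
without proof. Our simplification lies in taking the whole basins and looking at
them only near the zeros, so that no index pair or tubular neighborhood has to
be built. The arguments of \ref{count} and \ref{sard} are adaptations of
classical ones, found in \cite[\S 7]{milnor} and \cite{smale} respectively.

\section{Proof of Theorem A}

\subsection{Pseudo-gradients.}\label{pseudo}
Put $Z=C_*\cup N_*$, a finite set. Near $p\in N_k$ there is a chart $(y,z)$
centered at $p$ in which
$$M=\{z\geq0\},\qquad f=f(p)+g(y)+z,$$
where $g$ is a non-degenerate quadratic form of index $k$. Indeed, take Morse
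coordinates $y$ for $f\vert\partial M$, extend them to a neighborhood in $M$, and
define $z$ by the second formula. Then $z$ vanishes on $\partial M$, and
$dz(p)=df(p)$ is positive on inward vectors. Given any such chart, put
$Q_p=g(y)+z^2$. For $p\in C_k$, let $Q_p$ be the Hessian of $f$. In both cases
$Q_p$ is non-degenerate of index $k$.

We call a smooth vector field $X$ a {\it pseudo-gradient} if:
\begin{itemize}
\item[1)] $X.f<0$ on $M\setminus Z$;
\item[2)] $X$ never points outwards along $\partial M$, and is tangent to
$\partial M$ near $N_*$;
\item[3)] each $p\in Z$ is a hyperbolic zero, and the derivative of $Q_p$ along
the linear part of $X$ at $p$ is negative definite (for some chart as above, if
$p\in N_*$).
\end{itemize}
It is {\it adapted} if it also satisfies the Morse--Smale condition:
\begin{itemize}
\item[4)] every unstable manifold is transverse to every local stable manifold.
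\end{itemize}
These manifolds are recalled in \ref{local}. All fields which are adapted in the
sense of \cite[\S 2.1]{L} satisfy 1)--4).

Here is a pseudo-gradient, which we call {\it standard}. Near $p\in Z$, the Morse
lemma and the chart above give coordinates $(u,v)$ with
$f=f(p)-\Vert u\Vert^2+h(v)$, where $h(v)=\Vert v\Vert^2$ if $p\in C_*$, and
$v=(v',z)$, $h(v)=\Vert v'\Vert^2+z$ if $p\in N_*$. There we take
$$X=u\,\partial_u-v\,\partial_v .$$
At any point outside $Z$ there is a vector on which $df$ is negative. On
$\partial M$ it can be chosen strictly inward: at a point of type $D$ every such
vector will do, and at a regular point of $f\vert\partial M$ one tilts a
descending tangent vector slightly. Extend these vectors locally and glue by a
partition of unity, keeping the linear models near $Z$.

Now let $X$ be any pseudo-gradient. Extend it to a closed $n$-manifold containing
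$M$, and let $X^t$ be the flow. In a boundary chart, 2) gives $X.z\geq cz$ on
$\{z\leq0\}$ for some constant $c$, so $z$ cannot pass from $0$ to a negative
value along an orbit. Hence $X^t(M)\subset M$ for $t\geq0$. The limit set of a
half-orbit contained in $M$ is non-empty, connected and invariant, and $f$ is
constant on it. So, by 1), {\it every positive or negative half-orbit contained
in $M$ converges to a point of $Z$}. A non-constant orbit lying entirely in $M$
is called a {\it connecting orbit}.

\subsection{A box around each zero.}\label{local}
Let $p\in Z$ have index $k$. We claim that there are coordinates
$(u,v)\in\R^k\times\R^{n-k}$ centered at $p$, in which $M=\R^k\times E$ with $E$
equal to $\R^{n-k}$ or to a half-space, such that for small $r$ the box
$K_p=\{\Vert u\Vert\leq r,\ \Vert v\Vert\leq r\}\subset M$ has the following
properties.
\begin{itemize}
\item[(a)] The set $K_p\cap\{u=0\}$ is positively invariant, and $\Vert v\Vert$
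decreases to $0$ along its orbits. Every other positive orbit starting in $K_p$
leaves $K_p$.
\item[(b)] $X$ is tangent to the disk $K_p\cap\{v=0\}$, and $X.\Vert u\Vert^2>0$
on this disk except at $p$.
\end{itemize}

For a standard field this is obvious. In general we use the stable manifold
theorem \cite[Ch.~2, \S 6]{palis}: {\it through a hyperbolic zero $p$ pass smooth
disks $W^s_{loc}(p)$ and $W^u_{loc}(p)$, to which $X$ is tangent, whose tangent
spaces at $p$ are the stable and unstable spaces $E^s$ and $E^u$ of the linear
part, and which contain respectively all positive and all negative half-orbits
staying close enough to $p$.}

By 3), $Q_p$ decreases strictly along the non-zero orbits of the linear part. It
is therefore positive definite on $E^s$ and negative definite on $E^u$, whence
$\dim E^u=k$. If $p\in N_k$, the same argument shows that the unstable disk of
$X\vert\partial M$ has dimension $k$; thus $W^u_{loc}(p)\subset\partial M$ near
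$p$. Let $u=0$ and $v=0$ be regular equations of $W^s_{loc}(p)$ and
$W^u_{loc}(p)$, with $z$ among the components of $v$ if $p\in N_k$. After linear
changes of $u$ and of $v$, we have $Q_p=\Vert v\Vert^2$ on $E^s$ and
$Q_p=-\Vert u\Vert^2$ on $E^u$. Now (a) and (b) follow from 3) and the theorem.

We take the boxes pairwise disjoint, and write $u_p$ for $u$ when necessary. The
unstable manifold $W^u(p)$ is the union of the forward images of the disk in (b).
Orient it arbitrarily; this also orients the target $\R^k$ of $u_p$.

\subsection{The filtration by basins.}\label{basins}
Choose a partition $Z=Z_0\sqcup\dots\sqcup Z_m$ such that
\begin{itemize}
\item[$(*)$] a connecting orbit starting in $Z_j$ ends in some $Z_i$ with $i<j$.
\end{itemize}
For instance, list the points of $Z$ one by one, by non-decreasing values of $f$.
Set
$$U_j=\bigl\{x\in M\ \big\vert\ \lim_{t\to+\infty}X^t(x)\in Z_0\cup\dots\cup Z_j\bigr\}.$$
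Then $U_{-1}=\emptyset$ and $U_m=M$. Both $U_j$ and $M\setminus U_j$ are
positively invariant. For $0<\ep<r$, consider in $K_p$ the open box and the
oriented disk
$$B_p=\{\Vert u\Vert<\ep,\ \Vert v\Vert<\ep\},\qquad
\Delta_p=\{\Vert u\Vert\leq\ep/2,\ v=0\},$$
and put $V_j=U_{j-1}\cup\bigcup_{p\in Z_j}B_p$.\medskip

\nd{\bf Lemma.} {\it For $\ep$ small enough and $0\leq j\leq m$:
\begin{itemize}
\item[(i)] $B_p\cap U_{j-1}=B_p\cap\{u\neq0\}$ for every $p\in Z_j$;
\item[(ii)] $U_j$ is open in $M$, and each of its compact subsets is carried into
$V_j$ by $X^t$ for large $t$;
\item[(iii)] $H_*(U_j,U_{j-1})$ is free, with basis the classes $[\Delta_p]$,
$p\in Z_j$.
\end{itemize}}
\medskip

\nd{\bf Proof.} By induction, assume that $U_{j-1}$ is open.

(i) The points of $B_p\cap\{u=0\}$ flow to $p$, so they are not in $U_{j-1}$. If
(i) fails for arbitrarily small $\ep$, there are points $x_i\to p$ with
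$u(x_i)\neq0$ and $x_i\notin U_{j-1}$. By (a), the orbit of $x_i$ reaches the
frontier $\{\max(\Vert u\Vert,\Vert v\Vert)=r\}$ of $K_p$ at a first time $t_i$.
Since $p$ is fixed by the flow, $t_i\to+\infty$. Let $x$ be a limit point of the
$X^{t_i}(x_i)$. As $U_{j-1}$ is open, $x\notin U_{j-1}$. On the other hand,
$x\neq p$ and the negative orbit of $x$ stays in $K_p$, so $x$ lies on a
connecting orbit starting at $p$. This contradicts $(*)$.

(ii) By (i), the open set $V_j$ is the union of $U_{j-1}$ and of the sets
$B_p\cap\{u=0\}$, $p\in Z_j$. By (a), it is positively invariant and contained in
$U_j$. Every positive orbit in $U_j$ enters it. Hence $U_j$ is the increasing
union of the open sets $\{x\in M\mid X^t(x)\in V_j\}$, $t\geq0$, which proves
(ii).

(iii) By (ii), the flow deforms any relative cycle of $(U_j,V_j)$, through
relative cycles, into $V_j$. So $H_*(U_j,V_j)=0$. Excision and (i) now give
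$$H_*(U_j,U_{j-1})\cong H_*(V_j,U_{j-1})\cong
\bigoplus_{p\in Z_j}H_*\bigl(B_p,\,B_p\cap\{u\neq0\}\bigr).$$
The box $B_p$ is the product of the ball $\{\Vert u\Vert<\ep\}$ by a convex set.
Thus $u_p$ identifies the summand of a point $p$ of index $k$ with
$H_*(\R^k,\R^k\setminus\{0\})$, and $[\Delta_p]$ with the orientation class.\bull

\subsection{The boundary morphism and its homology.}\label{morphism}
Let $S_*$ denote singular chains, and let $e_p$ be a chain in $\Delta_p$
representing its fundamental class relative to $\partial\Delta_p$.\medskip

\nd{\bf Proposition.} {\it There are a differential $\partial$ on $F^N_*$ and a
chain map $\vp:F^N_*\to S_*(M)$ inducing an isomorphism in homology, such that
$\vp(p)-e_p\in S_*(U_{j-1})$ for $p\in Z_j$.}\medskip

\nd{\bf Proof.} Let $F(j)$ be the submodule spanned by $Z_0\cup\dots\cup Z_j$.
Starting from $F(-1)=0$, suppose that we have a differential on $F(j-1)$ and a
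quasi-isomorphism $\vp:F(j-1)\to S_*(U_{j-1})$. For $p\in Z_j$ of index $k$, the
cycle $\partial e_p$ lies in $U_{j-1}$. Hence
$$\partial e_p=\vp(c_p)+\partial b_p$$
for some cycle $c_p\in F(j-1)$ of degree $k-1$ and some $b_p\in S_k(U_{j-1})$.
Define
$$\partial p=c_p,\qquad \vp(p)=e_p-b_p .$$
Then $\partial\circ\partial=0$ on $F(j)$, and $\vp:F(j)\to S_*(U_j)$ is a chain
map. The quotient $F(j)/F(j-1)$ has zero differential, so by (iii) its map to
$S_*(U_j,U_{j-1})$ is a quasi-isomorphism. The five lemma completes the
induction.\bull

Applied to a standard field, this proves the first assertion of Theorem A.

\subsection{Counting the connecting orbits.}\label{count}
Let $X$ be any adapted pseudo-gradient. Condition 4) says that
$u_q\vert W^u(p)$ is a submersion at the points near $q$ of each connecting orbit
from $p$ to $q$. At these points $X$ is a non-zero vector in the kernel of
$du_q$. So the index of $p$ exceeds that of $q$, and the partition
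$Z_k=C_k\cup N_k$ satisfies $(*)$.

Suppose that the indices are $k$ and $k-1$. At such a point, take a hyperplane
transverse to $X$ in the tangent space of $W^u(p)$. Orient it so that $X$
followed by it gives the orientation of $W^u(p)$. Then $du_q$ maps it
isomorphically onto $\R^{k-1}$. The {\it sign} of the orbit is the sign of this
isomorphism, and $m_{pq}$ is the sum of these signs.\medskip

\nd{\bf Proposition.} {\it The sums $m_{pq}$ are finite. For the partition by the
index, the differential of \ref{morphism} is $\partial p=\sum_q m_{pq}\,q$.}\medskip

\nd{\bf Proof.} Let $p\in Z_k$, $k\geq1$, and write $c_p=\sum_q c_{pq}\,q$. Read in
$H_{k-1}(U_{k-1},U_{k-2})$, the equation defining $c_p$ becomes
$$[\partial\Delta_p]=\sum_{q\in Z_{k-1}}c_{pq}\,[\Delta_q].$$
For large $t$, the sphere $\Sigma=X^t(\partial\Delta_p)$ represents the same class
and lies in $V_{k-1}$, by (ii). By (b), it meets each non-constant orbit in
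$W^u(p)$ exactly once, and transversely. So the orbits from $p$ to $Z_{k-1}$
correspond to the points of the compact set $\Sigma\setminus U_{k-2}$. By (i),
these points are the zeros of the maps
$$u_q:\Sigma\cap B_q\to\R^{k-1},\qquad q\in Z_{k-1}.$$
At each of them $u_q$ is a local diffeomorphism, whose local degree is the sign
of the orbit. They are thus isolated, and finite in number. By excision, the
class of $\Sigma$ modulo $U_{k-2}$ is the sum of the classes of small disks of
$\Sigma$ around them. By the proof of (iii), such a disk in $B_q$ represents
$[\Delta_q]$ times the local degree of $u_q$. Hence $c_{pq}=m_{pq}$.\bull

\subsection{Transversality.}\label{sard}
The following statement completes the proof of Theorem A.\medskip

\nd{\bf Proposition.} {\it Every Morse function has an adapted
pseudo-gradient.}\medskip

\nd{\bf Proof.} Start with a standard field. Around each $q\in Z$ choose a box
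$K=\{\Vert u\Vert\leq r,\ \Vert v\Vert\leq s\}$ in the domain of the linear
model, with $s$ so small that $f<f(q)$ on the face $\Vert u\Vert=r$. Take these
boxes disjoint. We treat the points $q$ by non-increasing values of $f$,
replacing the current field $X$ by
$$X_a=X-\chi(u)\,\beta(\Vert v\Vert)\,a\,\partial_u,\qquad a\in\R^k,$$
where $k$ is the index of $q$. Here $\chi$ and $\beta$ are smooth, $\chi$ has
compact support in $\{\Vert u\Vert<r\}$ and equals $1$ for
$\Vert u\Vert\leq r/2$, while $\beta$ has compact support in $(0,s)$ and
$\int_0^\infty e^{-t}\beta(se^{-t})\,dt=1$. The added term is tangent to
$\partial M$ and vanishes near $Z$. So, for small $a$, the field $X_a$ is a
pseudo-gradient, and it increases $\Vert u\Vert$ on
$K\cap\{\Vert u\Vert\geq r/2\}$.

An orbit can leave $K$ only through the face $\Vert u\Vert=r$, below the level
$f(q)$. Therefore, for $X_a$ as for $X$, the orbits ending at points already
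treated avoid $K$, and transversality along them is preserved.

For the same reason, a connecting orbit of $X_a$ from $p$ to $q$ enters $K$ just
once, at a point $(u_0,v_0)$ with $\Vert v_0\Vert=s$. Up to that point it has not
met the support of the perturbation. So the germ at $(u_0,v_0)$ of the unstable
manifold of $p$ is the same for $X_a$ as for $X$. Let $L_p$ be the hypersurface
cut out by the face $\{\Vert u\Vert<r,\ \Vert v\Vert=s\}$ in the unstable
manifold of $p$ for $X$. After entering, the orbit stays in
$\{\Vert u\Vert<r/2\}$, where $\dot u=u-\beta(se^{-t})\,a$. Thus
$$u(t)=e^t(u_0-a)\qquad\text{for large }t,$$
which forces $u_0=a$. For a fixed large $t$, the formula also holds for nearby
entry points. Hence 4) holds along the orbit if $a$ is a regular value of
$u\vert L_p$. By Sard's theorem the critical values of these finitely many smooth
maps have measure zero, so some arbitrarily small $a$ suits all $p$.\bull

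The resulting field points strictly inwards along $\partial M$ outside small
neighborhoods of $N_*$, as is required in \cite{L}.

\section{Proof of Theorem B and complements}

\subsection{The opposite function.}
We argue as in \cite{L}. A point of $C_k$ has index $n-k$ for $-f$. A point of
$D_k$ has type $N$ for $-f$, and index $(n-1)-(k-1)=n-k$. So $F^D_k$ is the
module $F^N_{n-k}$ of $-f$. Theorem A, applied to $-f$ and to any pseudo-gradient
adapted to it, gives a differential $d:F^D_k\to F^D_{k+1}$ whose cohomology in
degree $k$ is $H_{n-k}(M;\Z)$. Poincar\'e--Lefschetz duality (see
\cite{spanier}) states that
$$H_{n-k}(M;\Z)\cong H^k(M,\partial M;\Z^{or})$$
for every compact $n$-manifold. Theorem B follows.\bull

\subsection{Invariance.}
The map $\vp$ of \ref{morphism} is a quasi-isomorphism between non-negatively
graded free complexes, hence a chain homotopy equivalence. So the complexes of
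any two pairs $(f,X)$ on $M$ are chain homotopy equivalent. This gives the
invariance statement of \cite[\S 2.3]{L} without a study of one-parameter
families.

\subsection{Local coefficients.}
Let $\mathcal L$ be a local system of free modules of rank one over a ring $R$,
and choose a generator of its fiber at each point of $Z$. As $\mathcal L$ is
trivial on the boxes, \ref{basins}--\ref{count} apply over $R$. The only change is
that the sign of an orbit is multiplied by the parallel transport along it. This
covers $\Z^{or}$. For connected $M$ and $R=\Z[\pi_1(M)]$, it gives an $R$-linear
chain homotopy equivalence with the singular complex of the universal cover.
Tensoring with an $R$-module then yields Theorem A for an arbitrary local system,
as in \cite[\S 2.5]{L}.

\end{document}
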